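\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title{Vestigial nematic order in three-dimensional random-field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lattice model of Nie, Tarjus and Kivelson for incommensurate stripes in a Gaussian random field. In dimension three we prove their prediction of vestigial order: at low temperature and weak disorder the fourfold rotation symmetry is spontaneously broken, although no Gibbs measure has stripe order. This holds for all positive values of the stiffnesses and of the anisotropy. The symmetry breaking follows from a coexistence theorem in $d\ge3$ for compact spins whose ground states form finitely many connected families, permuted by symmetries that may rotate the lattice. Such a symmetry cannot be applied inside a contour, so the flip used by Ding--Zhuang is unavailable. We replace it by a comparison of mean free energies that uses the symmetry only on cubes.

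\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 82B44, 82B26, 60K35}
\end{abstract}

\section{Introduction}
The effect of a weak random field on an ordered phase depends on the symmetry that the phase breaks. Imry and Ma~\cite{IM} argued that discrete order is lost in dimensions $d\le2$ and continuous order in dimensions $d\le4$, and Aizenman and Wehr~\cite{AW} proved both statements. The persistence of order in the three-dimensional \emph{random-field Ising model} (RFIM) is due to Imbrie~\cite{Im} for ground states and to Bricmont and Kupiainen~\cite{BK} at low temperature.

This paper concerns phases that break a symmetry of each kind. An incommensurate \emph{stripe phase} of a tetragonal crystal selects a position for its stripes, which is a continuous choice, and one of two directions, which is a discrete one. Nie, Tarjus and Kivelson~\cite{NTK} predicted that in $d=3$ weak disorder destroys the positional order but leaves the direction ordered. They called this \emph{vestigial nematic order} and proposed it as an explanation of the anisotropy observed in cuprate superconductors; see~\cite{FOS} for a review. Their evidence is a replica saddle-point calculation, associated with the limit of infinitely many spin components, and a formal mapping to the RFIM. To our knowledge the prediction has not been proved.

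The closest rigorous results stem from Ding and Zhuang~\cite{DZ}. They obtained order in the random-field Ising and Potts models by transforming both the spins and the field inside a contour. Their method has been extended to all subcritical temperatures of the Ising model~\cite{DLX}, and by Chen, Zhou, Liu and Zhou~\cite{CZLZ} to general systems with finitely many periodic ground states that are related by a \emph{local} symmetry. A Pirogov--Sinai approach to disordered models was outlined earlier by Zahradn\'ik~\cite{Za93}. The stripe model differs from the systems of~\cite{DZ,CZLZ} in two ways. Its phases are exchanged by a rotation of the lattice, which does not preserve the interior of a contour. Moreover, each phase has a continuum of ground states and resembles a three-dimensional random-field XY model, for which no convergent low-temperature expansion is known.

We obtain two results.
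\begin{itemize}
\item For $d\ge3$ and a class of compact spin systems with $q$ connected families of ground states, permuted by symmetries that may move the lattice, $q$ phases coexist at low temperature and weak disorder (Theorem~\ref{thm:general}).
\item The three-dimensional stripe model with hard spins has nematic order at low temperature and weak disorder, while it has no stripe order at any non-zero disorder (Theorem~\ref{thm:stripe}). The second assertion is an adaptation of~\cite{AW,DHP}; the new part is the first.
\end{itemize}

As in~\cite{DZ}, we control the disorder inside a contour through concentration of a free energy and the coarse graining of Chalker~\cite{Ch} and Fisher, Fr\"ohlich and Spencer~\cite{FFS}. In place of a transformed field we use conditional expectations. This reduces the Peierls estimate to a deterministic claim: in a region of any shape, the \emph{mean} free energies of two phases differ by a small multiple of the surface area. For cubes the claim follows from symmetry. We transfer it to other shapes by strong subadditivity of entropy, within an induction on the size of the cube of the kind familiar from~\cite{Za84}. No decay of correlations inside the phases is needed.

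Section~\ref{sec:main} defines the models and states the theorems. Section~\ref{sec:fixed} contains the estimates that hold for every realization of the disorder. Coexistence is proved in Section~\ref{sec:nonunique} and the absence of stripe order in Section~\ref{sec:absence}. Two geometric proofs are given in the Appendix.

\section{Setting and main results}\label{sec:main}
Let $S\subset\R^\nu$ be compact and let $\lambda$ be a probability measure with support $S$. A \emph{configuration} is an element $\psi\in S^{\Z^d}$. We are given continuous functions $v\colon S\to[0,\infty)$ and $w_1,\dots,w_d\colon S\times S\to[0,\infty)$, and for an edge $e=\{x,x+e_k\}$ we write $w_e(\psi)=w_k(\psi_x,\psi_{x+e_k})$. The \emph{disorder} is a family $h=(h_x)_{x\in\Z^d}$ of i.i.d.\ random continuous functions on $S$, with law $\P$. For $\beta>0$ and $\varepsilon\ge0$, a probability measure on $S^{\Z^d}$ is a \emph{Gibbs measure} if, for every finite $\Lambda$, the conditional law of $\psi_\Lambda$ given $\psi_{\Lambda^c}$ has a density with respect to $\lambda^\Lambda$ proportional to
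\[
\exp\Big(-\beta\sum_{e\cap\Lambda\ne\emptyset}w_e(\psi)-\beta\sum_{x\in\Lambda}\big(v(\psi_x)-\varepsilon h_x(\psi_x)\big)\Big).
\]
We denote the set of Gibbs measures by $\mathcal G(\beta,\varepsilon h)$, the supremum norm by $\|\cdot\|$, and the box $\{-L,\dots,L\}^d$ by $\Lambda_L$. Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For some $K$ and all $k,s,t$, we have $K^{-1}|s-t|^2\le w_k(s,t)\le K|s-t|^2$.
\item\label{A2} The zero set of $v$ is a disjoint union of non-empty compact sets $M_1,\dots,M_q$, $q\ge2$. Any two points of $M_j$ are joined by a Lipschitz curve in $M_j$.
\item\label{A3} $\E[\exp(a\|h_0\|^2)]<\infty$ for some $a>0$.
\item\label{A4} For each $j$ there are a linear isometry $T_j$ of $\R^\nu$ and a permutation $\pi_j$ of $\{1,\dots,d\}$ such that $T_j$ preserves $S$, $\lambda$, $v$ and the law of $h_0$, and
\[
T_jM_1=M_j,\qquad w_{\pi_j(k)}(T_js,T_jt)=w_k(s,t)\quad\text{for all }k,s,t.
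\]
\end{enumerate}

\begin{theorem}[Coexistence]\label{thm:general}
Let $d\ge3$, assume \ref{A1}--\ref{A4}, and let $\delta>0$. There are $\beta_0,\varepsilon_0>0$ such that, for $\beta\ge\beta_0$ and $0\le\varepsilon\le\varepsilon_0$, $\P$-almost surely there exist $\mu_1,\dots,\mu_q\in\mathcal G(\beta,\varepsilon h)$ with
\begin{equation}\label{eq:phase}
\limsup_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\dist(\psi_x,M_i)\le\delta\qquad\mu_i\text{-almost surely}.
\end{equation}
\end{theorem}
For small $\delta$ these measures are mutually singular. The class contains the RFIM, so by~\cite{AW} the condition $d\ge3$ cannot be dropped.

The \emph{stripe model} is the following special case. Let $d=3$ and $N\ge2$. Let $S$ be the unit sphere of $\R^N\times\R^N$, with elements $s=(s',s'')$ and uniform measure $\lambda$. For $N=2$, the components $s'$ and $s''$ are the complex amplitudes of density waves along the first and second axis. The \emph{nematic order parameter} is $\mathfrak n(s)=|s'|^2-|s''|^2$. Given $J_\parallel,J_\perp,J_z,\Delta>0$, put
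\begin{align*}
w_1(s,t)&=J_\parallel|s'-t'|^2+J_\perp|s''-t''|^2, & v(s)&=\Delta\big(1-\mathfrak n(s)^2\big),\\
w_2(s,t)&=J_\perp|s'-t'|^2+J_\parallel|s''-t''|^2, & h_x(s)&=\eta_x\cdot s,\\
w_3(s,t)&=J_z|s-t|^2,
\end{align*}
where the $\eta_x$ are independent standard Gaussian vectors in $\R^{2N}$. Up to normalization, this is the lattice form of~\cite[Eq.~(6)]{NTK} in the hard-spin limit used there to compute the phase diagram.

\begin{theorem}[Vestigial nematic order]\label{thm:stripe}
Consider the stripe model with any $N\ge2$ and any $J_\parallel,J_\perp,J_z,\Delta>0$.
\begin{enumerate}[label=(\roman*)]
\item For every $\delta>0$ there are $\beta_0,\varepsilon_0>0$ such that, for $\beta\ge\beta_0$ and $0\le\varepsilon\le\varepsilon_0$, $\P$-almost surely there exist $\mu_+,\mu_-\in\mathcal G(\beta,\varepsilon h)$ with
\[
\liminf_{L\to\infty}\frac{\pm1}{|\Lambda_L|}\sum_{x\in\Lambda_L}\mathfrak n(\psi_x)\ge1-\delta\qquad\mu_\pm\text{-almost surely}.
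\]
\item For all $\beta,\varepsilon>0$ there is a constant $C$ such that, $\P$-almost surely, for all large $L$,
\[
\sup_{\mu\in\mathcal G(\beta,\varepsilon h)}\ \mu\bigg(\sup_{k\in\R^3}\Big|\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\e^{-\ii k\cdot x}\psi_x\Big|\bigg)\le CL^{-1/5}.
\]
\end{enumerate}
\end{theorem}
For small $\beta$, Dobrushin's criterion gives a unique Gibbs measure for every $h$, see~\cite[Chapter~8]{Ge}. Hence the weakly disordered stripe model has a phase transition, although by~(ii) it has no Bragg peak at any temperature.

Theorem~\ref{thm:general} also applies to three stripe directions in a cubic crystal, and it allows further random terms, such as a Gaussian random strain coupled to $\mathfrak n$. We do not treat unbounded spins, and we do not determine the true rate at which stripe correlations decay.

\section{Finite volumes with fixed disorder}\label{sec:fixed}
Here, in Section~\ref{sec:nonunique} and in the Appendix, $c$ and $C$ denote positive constants that depend only on the data in \ref{A1}--\ref{A4}. We first choose a small $\theta\in(0,1)$, then a large integer $\ell$, and finally $\beta$ large and $\varepsilon$ small. Put
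\[
\alpha=\theta\,\ell^{d-1},\qquad\kappa=\theta^{1-1/d}\,\ell^{d-1}.
\]
A contour will carry energy of order $\kappa$ per block of side $\ell$, and all errors will be of order $\alpha=\theta^{1/d}\kappa$ per block.

For $u\in\Z^d$ let $[u]=\ell u+\{0,\dots,\ell-1\}^d$. We refer to $u$ as a \emph{block}, and for a set $A$ of blocks we write $[A]=\bigcup_{u\in A}[u]$. Let $u^*=\{u'\colon\|u-u'\|_\infty\le1\}$ and $A^*=\bigcup_{u\in A}u^*$. For $D$ disjoint from $A$, define
\[
\partial_DA=\{u\in A\colon u^*\cap D\ne\emptyset\},\qquad\partial A=\partial_{A^c}A,\qquad\xi(A)=\varepsilon\sum_{x\in[A]}\|h_x\|.
\]
Take $T_1$ to be the identity, fix $s_1\in M_1$ and let $s_j=T_js_1$. For finite $A$, set
\begin{align*}
\En_A(\psi)&=\sum_{e\subset[A]}w_e(\psi)+\sum_{x\in[A]}v(\psi_x),\\
\En^j_{A,D}(\psi)&=\En_A(\psi)+\sum_{x\in[A],\ y\notin[A\cup D],\ y\sim x}2K|\psi_x-s_j|^2,\\
H^j_{A,D}(\psi)&=\En^j_{A,D}(\psi)-\varepsilon\sum_{x\in[A]}h_x(\psi_x).
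\end{align*}
Thus the boundary condition is free towards $D$ and favors $s_j$ elsewhere. We omit $D$ when it is empty. The \emph{free energy} and its mean are
\[
F^j(A)=\frac1\beta\log\int\e^{-\beta H^j_A}\,\dd\lambda^{[A]},\qquad f^j(A)=\E[F^j(A)],
\]
and both vanish for $A=\emptyset$. Let $\mu^j_A$ be the probability measure proportional to $\e^{-\beta H_A^j}\lambda^{[A]}$, with $\psi$ extended by $s_j$ outside $[A]$. Since $w_k(s,t)\le2K|s-s_j|^2+2K|t-s_j|^2$, we have
\begin{equation}\label{eq:super}
F^j(A\cup B)\ge F^j(A)+F^j(B)\qquad\text{for disjoint }A,B.
\end{equation}

We will use the relative isoperimetric inequality. If $B\subset\Z^d$ is a box whose sides differ by at most a factor of two, and $e_B(E)$ is the number of edges of $B$ with exactly one endpoint in $E$, then
\begin{equation}\label{eq:iso}
\min\{|B\cap E|,|B\setminus E|\}\le C\,e_B(E)^{d/(d-1)}.
\end{equation}
This is the continuum inequality~\cite[Chapter~3]{AFP} applied to a union of unit cubes.

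The \emph{type} of $s\in S$ is the smallest $j$ that minimizes $\dist(s,M_j)$. A block $u$ is \emph{good} for $\psi$ if $\En_{u^*}(\psi)\le\kappa$, and \emph{bad} otherwise. The threshold is of surface order, so a good block may contain spin waves and vortex lines.

\begin{lemma}[Labels]\label{lem:labels}
Let $\theta$ be small and $\ell\ge\ell_0(\theta)$. For every good block $u$ there is a unique $j$ such that fewer than $\ell^d/2$ spins in $[u^*]$ have a type other than $j$. For this $j$,
\begin{equation}\label{eq:dist}
\sum_{x\in[u]}\dist(\psi_x,M_j)\le C\theta\ell^d.
\end{equation}
\end{lemma}
\begin{proof}
By \ref{A1}, \ref{A2} and compactness, $w_k(s,t)+v(s)+v(t)\ge c$ whenever $s$ and $t$ have different types. So at most $C\kappa$ edges of $[u^*]$ join different types. Since $\kappa^{d/(d-1)}=\theta\ell^d$, inequality~\eqref{eq:iso} shows that each type occupies either at most $C\theta\ell^d$ sites of $[u^*]$ or all but that many. For small $\theta$, exactly one type $j$ is of the second kind. By compactness there is $C_\theta$ such that $\dist(s,M_j)\le\theta+C_\theta v(s)$ for all $s$ of type $j$. The sum in~\eqref{eq:dist} is therefore at most $C\theta\ell^d+C_\theta\kappa$, and $C_\theta\kappa\le\theta\ell^d$ for large $\ell$.
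\end{proof}
We call this $j$ the \emph{label} $\sigma_u$ of $u$, and we put $\sigma_u=0$ for bad blocks. A non-zero label $\sigma_u$ is the majority type in every block of $u^*$. Consequently,
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} neighboring good blocks have the same label;
\item\label{L2} if $\psi\equiv s_i$ on some block of $u^*$, then $\sigma_u\in\{0,i\}$.
\end{enumerate}

The next lemma shows that the boundary value $s_j$ can be imposed cheaply along blocks with label $j$. We move the spins to $s_j$ through $M_j$ within a thin layer, and we average over the position of the layer, as in De Giorgi's slicing argument~\cite{DM}.

\begin{lemma}[Boundary layer]\label{lem:layer}
Let $\theta$ be small and $\ell\ge\ell_0(\theta)$. For all $A,D,j$ and $\psi\in S^{\Z^d}$ there is a configuration $\tilde\psi$, equal to $\psi$ outside $[\partial_DA]$, such that
\[
\En^j_A(\tilde\psi)\le\En^j_{A,D}(\psi)+C\sum_{u\in\partial_DA}\big(\alpha+\ell^d\one\{\sigma_u(\psi)\ne j\}\big).
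\]
\end{lemma}
\begin{proof}
Fix a finite $\theta$-net of $M_j$. Sampling Lipschitz curves at equally spaced times, we find $m=m(\theta)$ and, for each net point $p$, a chain $s_j=p_0,p_1,\dots,p_m=p$ in $M_j$ with $\sum_k|p_k-p_{k-1}|^2\le\theta$. Assume that $\ell\ge2m+2$.

Partition $\R^\nu$ into cubic cells of side $\theta$, with a uniformly random offset. Two points $s,s'$ then lie in different cells with probability at most $C|s-s'|/\theta$. To each cell assign the chain of a net point closest to its center, and let $(p_k(s))_k$ be the chain of the cell containing $s$. Note that $|p_m(s)-s|\le\dist(s,M_j)+C\theta$. Independently, choose $t$ uniformly in $\{1,\dots,\lfloor\ell/2\rfloor\}$. For $x\in[A]$, let $\rho(x)$ be the $\|\cdot\|_\infty$-distance from $x$ to $[D]$, and define
\[
\tilde\psi_x=\begin{cases}s_j&\text{if }\rho(x)\le t,\\ p_{\rho(x)-t}(\psi_x)&\text{if }t<\rho(x)\le t+m,\\ \psi_x&\text{if }\rho(x)>t+m.\end{cases}
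\]
All modified sites lie in $[\partial_DA]$. Their new spins belong to $M_j$, so the terms involving $v$ do not increase. The boundary terms of $\En_A^j(\tilde\psi)$ towards $[D]$ vanish. Any other boundary term can increase only if $t<\rho(x)\le t+m$. Since a block carries at most $2d\ell^{d-1}$ such terms, their expected increase is at most $Cm\ell^{d-2}$ per block of $\partial_DA$.

Now take an edge $\{x,y\}\subset[A]$ with $\rho(x)\le\rho(y)$. Its energy is unchanged if $\rho(x)>t+m$ and becomes zero if $\rho(y)\le t$. Three cases remain.
\begin{enumerate}[label=(\roman*)]
\item $t<\rho(y)\le t+m$, and $\psi_x,\psi_y$ share a cell. The new energy is at most $K|p_k(\psi_x)-p_{k-1}(\psi_x)|^2$ with $k=\rho(y)-t$. The sum of these bounds over $t$ is at most $K\theta$.
\item $t<\rho(y)\le t+m$, and the cells differ. This has probability at most $Cm|\psi_x-\psi_y|/(\theta\ell)$, and the new energy is at most $C$.
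\item $\rho(x)=t+m<\rho(y)$. This occurs for at most one $t$. As $S$ is bounded, the new energy is at most $C(\theta+\dist(\psi_x,M_j)+|\psi_x-\psi_y|)$.
\end{enumerate}
The expected increase on the edge is thus at most
\[
\frac C\ell\Big(\theta+\dist(\psi_x,M_j)+\frac m\theta|\psi_x-\psi_y|\Big).
\]
Charge it to the block $u\in\partial_DA$ containing $x$. If $\sigma_u=j$, then \eqref{eq:dist}, \ref{A1} and the Cauchy--Schwarz inequality bound the total expected charge of $u$, boundary terms included, by
\[
C\theta\ell^{d-1}+\frac{Cm}{\theta\ell}(\ell^d\kappa)^{1/2}+Cm\ell^{d-2}.
\]
This is at most $C\alpha$ for large $\ell$. If $\sigma_u\ne j$, we use the trivial bound $C\ell^d$. Some realization of the offset and of $t$ does at least as well as the expectation.
\end{proof}

At low temperature, the entropy lost in this modification is negligible.

\begin{prop}[Gluing]\label{prop:glue}
Let $\theta,\ell$ be as above and $\beta\ge\beta_1(\theta,\ell)$. For all $h,\varepsilon,A,D,j$ there is a probability density $g$ with respect to $\lambda^{[A]}$ such that, for all $\psi\in S^{\Z^d}$,
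\begin{equation}\label{eq:glue}
-H^j_{A,D}(\psi)\le F^j(A)+\frac1\beta\log g(\psi_{[A]})+2\xi(\partial_DA)+C\sum_{u\in\partial_DA}\big(\alpha+\ell^d\one\{\sigma_u\ne j\}\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:lower}
F^j(A)\ge-\alpha|A|-\xi(A).
\end{equation}
\end{prop}
\begin{proof}
By uniform continuity there is $r>0$ such that moving one spin by at most $r$ changes any $\En^j_A$ by at most $\alpha/(2\ell^d)$. The $\lambda$-measure of a ball of radius $r$ centered in $S$ is bounded away from zero, so it exceeds $\exp(-\beta\alpha/(2\ell^d))$ for large $\beta$. Hence, for $B\subset A$ and any $\tilde\psi$,
\begin{equation}\label{eq:ball}
\int\exp\big(-\beta\En^j_A(\varphi_{[B]}\tilde\psi_{[A\setminus B]})\big)\,\lambda^{[B]}(\dd\varphi)\ge\exp\big(-\beta\En^j_A(\tilde\psi)-\beta\alpha|B|\big).
\end{equation}
Taking $B=A$ and $\tilde\psi\equiv s_j$ gives~\eqref{eq:lower}. For~\eqref{eq:glue}, take $B=\partial_DA$ and
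\[
g(\psi_{[A]})=\e^{-\beta F^j(A)}\int\exp\big(-\beta H^j_A(\varphi_{[B]}\psi_{[A\setminus B]})\big)\,\lambda^{[B]}(\dd\varphi).
\]
Replacing $\varphi$ by $\psi$ in the disorder terms changes the Hamiltonian by at most $2\xi(B)$. It remains to apply~\eqref{eq:ball} to the configuration $\tilde\psi$ of Lemma~\ref{lem:layer}.
\end{proof}

\section{Non-uniqueness at weak disorder}\label{sec:nonunique}
A \emph{cube} of side $L$ is a translate of $\{1,\dots,L\}^d$, regarded as a set of blocks. We call a cube $Q$ \emph{stable} if
\begin{equation}\label{eq:stable}
\E\big[\mu^i_Q(\sigma_u\ne i)\big]\le\theta/\ell\qquad\text{for all }u\in Q\text{ and }i\in\{1,\dots,q\}.
\end{equation}
The finite-volume statement behind Theorem~\ref{thm:general} reads as follows.

\begin{theorem}[Stability of cubes]\label{thm:cubes}
Let $d\ge3$, let $\theta$ be small and $\ell\ge\ell_0(\theta)$. There are $\beta_0,\varepsilon_0>0$ such that every cube is stable whenever $\beta\ge\beta_0$ and $\varepsilon\le\varepsilon_0$.
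\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:stripe}(i)]
Fix $i$. Sample $h$ from $\P$ and then $\psi$ from $\mu^i_Q$, and translate the pair so that a uniformly chosen site of $[Q]$ becomes the origin. The resulting laws are tight, since $S$ is compact and their first marginal is $\P$. Let $\mathbb Q$ be a limit point as the side of $Q$ tends to infinity. It is translation invariant, and by~\eqref{eq:dist} and~\eqref{eq:stable} the $\mathbb Q$-mean of $\dist(\psi_0,M_i)$ is at most $C\theta$. We choose $\theta$ so that $C\theta<\delta$.

The measure $\mu^i_Q$ has the conditional laws of a Gibbs measure away from the boundary of $[Q]$, and these conditional laws are local and continuous in $(h,\psi)$. So the conditional law $\mathbb Q_h$ of $\psi$ given $h$ belongs to $\mathcal G(\beta,\varepsilon h)$ almost surely. Let $\mathcal T$ be the event in~\eqref{eq:phase}. It is a translation-invariant tail event, and $\mathbb Q(\mathcal T)>0$ by the ergodic theorem. Conditioning a Gibbs measure on a tail event gives a Gibbs measure~\cite[Theorem~7.7]{Ge}. Thus $\mathbb Q_h(\,\cdot\mid\mathcal T)$ is a valid choice of $\mu_i$ for all $h$ in a set of positive probability. By ergodicity of $\P$, almost every $h$ has a translate in that set. This proves Theorem~\ref{thm:general}.

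The stripe model satisfies \ref{A1}--\ref{A4} with $M_1=\{s''=0\}$ and $M_2=\{s'=0\}$, which are spheres of dimension $N-1\ge1$, with $T_2(s',s'')=(s'',s')$, and with $\pi_2$ the transposition of $1$ and $2$. Since $1-\mathfrak n(s)\le2\dist(s,M_1)$ and $1+\mathfrak n(s)\le2\dist(s,M_2)$, Theorem~\ref{thm:stripe}(i) follows.
\end{proof}

We prove Theorem~\ref{thm:cubes} by induction on the side of the cube. The induction hypothesis and the symmetry~\ref{A4} enter only through the next proposition.

\begin{prop}[Comparison of mean free energies]\label{prop:mean}
Assume that Proposition~\ref{prop:glue} applies and that $\varepsilon\ell^d\,\E\|h_0\|\le\alpha$. If $R$ is a stable cube, then for all $U\subset R$ and all $i,j$,
\[
f^j(R)-f^j(R\setminus U)\le f^i(U)+C\alpha|\partial U|.
\]
\end{prop}
\begin{proof}
Fix $j$ and write $f=f^j$ and $\mu=\mu^j_R$. We first approximate $f$ by an additive set function. For $A\subset R$, let $I(A)$ be the relative entropy of the marginal of $\mu$ on $[A]$ with respect to $\lambda^{[A]}$, and put
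\[
\Phi(A)=-\E\big[\mu(H^j_{A,R\setminus A})+\beta^{-1}I(A)\big].
\]
All terms are integrable by~\ref{A3}. We have $\Phi(\emptyset)=0$ and $\Phi(R)=f(R)$. Furthermore, $\Phi$ is submodular:
\[
\Phi(A\cup B)+\Phi(A\cap B)\le\Phi(A)+\Phi(B).
\]
Indeed, $I(A\cup B)+I(A\cap B)-I(A)-I(B)$ is a conditional mutual information and hence non-negative. The corresponding combination of Hamiltonians is the sum of $w_e\ge0$ over the edges between $[A\setminus B]$ and $[B\setminus A]$.

Every probability density $g$ satisfies $\mu(\log g(\psi_{[A]}))\le I(A)$. Integrating~\eqref{eq:glue} with $D=R\setminus A$ and using~\eqref{eq:stable}, we get $\Phi(A)\le f(A)+C\alpha|\partial_{R\setminus A}A|$. We apply this to $A$ and to $R\setminus A$. Since $\partial_{R\setminus A}A\subset\partial A$ and $|\partial_A(R\setminus A)|\le3^d|\partial A|$, it yields
\begin{equation}\label{eq:Phi}
\Phi(A)\le f(A)+C\alpha|\partial A|,\qquad\Phi(R\setminus A)\le f(R\setminus A)+C\alpha|\partial A|.
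\end{equation}
Next we use the greedy construction for submodular functions~\cite{Ed}. Order the blocks of $R$, and set
\[
a_u=\Phi(\{u'\in R\colon u'\le u\})-\Phi(\{u'\in R\colon u'<u\}),\qquad a(A)=\sum_{u\in A}a_u.
\]
Then $a(R)=f(R)$. If we build $A$ by adding its blocks in increasing order, submodularity shows that adding $u$ increases $\Phi$ by at least $a_u$. Thus $a\le\Phi$. Together with~\eqref{eq:Phi} and~\eqref{eq:super}, this gives, for all $A\subset R$,
\begin{equation}\label{eq:additive}
a(A)-C\alpha|\partial A|\le f(A)\le f(R)-f(R\setminus A)\le a(A)+C\alpha|\partial A|.
\end{equation}

We now average over translations. For $z\in\Z^d$ let $U_z=(U+z)\cap R$. Both $U_z$ and its translate $U_z-z=U\cap(R-z)$ are subsets of $R$, and $f$ takes the same value on them. By~\eqref{eq:additive},
\[
|a(U_z)-a(U_z-z)|\le C\alpha|\partial U_z|.
\]
Counting how often each block occurs, we find
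\[
\sum_za(U_z)=|U|\,a(R),\qquad\sum_za(U_z-z)=|R|\,a(U),\qquad\sum_z|\partial U_z|\le|\partial U||R|+|U||\partial R|.
\]
If $R$ has side $L$, then $|\partial R|\le2d|R|/L$. Also $|U|\le L|\partial U|$, because each coordinate line that meets $U$ also meets $\partial U$. Therefore
\[
\Big|a(U)-\frac{|U|}{|R|}f(R)\Big|\le C\alpha|\partial U|.
\]
By~\eqref{eq:additive}, both $f^j(U)$ and $f^j(R)-f^j(R\setminus U)$ lie within $C\alpha|\partial U|$ of $|U|f^j(R)/|R|$. A permutation of the axes maps $R$ to a translate of itself, so \ref{A4} shows that $f^j(R)$ does not depend on $j$. The claim follows.
\end{proof}

We turn to contours. Two blocks are \emph{$*$-adjacent} if their $\|\cdot\|_\infty$-distance is one. Without the star, connectedness refers to nearest neighbors. A \emph{contour} of $\psi$ is a $*$-connected component of $\bigcup_{u\text{ bad}}u^*$. A finite contour $\gamma$ contains at least $3^{-d}|\gamma|$ bad blocks, and each term of $\En_\gamma$ occurs in at most $3^d$ of the energies $\En_{u^*}$. Hence
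\begin{equation}\label{eq:peierls}
\En_\gamma(\psi)\ge9^{-d}\kappa|\gamma|.
\end{equation}
Fix a block $o$. Let $\mathfrak C_n$ be the family of $*$-connected sets of $n$ blocks contained in $o+\{-n,\dots,n\}^d$. Let $\mathfrak U_n$ be the family of sets that are unions of finite components of $\gamma^c$ for some $\gamma\in\mathfrak C_n$. The next two statements are proved in the Appendix.

\begin{lemma}[Surrounding contour]\label{lem:contour}
We have $|\mathfrak C_n|\le C^n$. Further, let $Q$ be a cube, let $\psi\equiv s_i$ outside $[Q]$, and assume $\sigma_o\ne i$. Then $\psi$ has a contour $\gamma\in\bigcup_n\mathfrak C_n$ such that, for every component $V$ of $\gamma^c$,
\begin{enumerate}[label=(\roman*)]
\item the blocks of $\partial V$ are good and have a common label $\sigma(V)$;
\item if $\sigma(V)\ne i$, then $V\subset Q\setminus\partial Q$.
\end{enumerate}
\end{lemma}

\begin{prop}[Coarse graining]\label{prop:chain}
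Let $d\ge3$. Let $Z(U)$ be random variables indexed by the finite sets of blocks, with $Z(\emptyset)=0$ and
\begin{equation}\label{eq:incr}
\P\big(|Z(U)-Z(U')|>t\big)\le4\exp\Big(-\frac{t^2}{b^2|U\triangle U'|}\Big)\qquad\text{for all }t>0,\ U\ne U'.
\end{equation}
If $\alpha\ge Cb$, then
\[
\P\big(|Z(U)|>\alpha n\text{ for some }n\ge1\text{ and }U\in\mathfrak U_n\big)\le C\exp(-c\alpha^2/b^2).
\]
\end{prop}

We apply it to conditional expectations of free energies, which are also the basic objects in~\cite{AW}. Let $\mathcal F_A$ be the $\sigma$-algebra generated by $(h_x)_{x\in[A]}$.

\begin{lemma}[Increments]\label{lem:incr}
Let $F=F^j(B)$ for some $j$ and some finite $B$. Then both $Z(U)=\E[F\mid\mathcal F_U]-\E[F]$ and $Z(U)=F-\E[F\mid\mathcal F_{U^c}]$ satisfy~\eqref{eq:incr} with $b^2=C\varepsilon^2\ell^d$.
\end{lemma}
\begin{proof}
Replacing $h_x$ by $\tilde h_x$ changes $F$ by at most $\varepsilon(\|h_x\|+\|\tilde h_x\|)$. For $A'\subset A$ with $A\setminus A'$ finite, reveal the variables $h_x$, $x\in[A\setminus A']$, one at a time. This writes $\E[F\mid\mathcal F_A]-\E[F\mid\mathcal F_{A'}]$ as a sum of $\ell^d|A\setminus A'|$ martingale differences $D_x$ with $|D_x|\le\varepsilon(\|h_x\|+\E\|h_0\|)$. Given the past, $D_x$ is centered and, by~\ref{A3}, sub-Gaussian. So the conditional mean of $\e^{tD_x}$ is at most $\e^{C\varepsilon^2t^2}$ for all real $t$, see~\cite[Chapter~2]{Ve}. The Chernoff bound gives
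\[
\P\big(|\E[F\mid\mathcal F_A]-\E[F\mid\mathcal F_{A'}]|>t\big)\le2\exp\Big(-\frac{ct^2}{\varepsilon^2\ell^d|A\setminus A'|}\Big).
\]
Two general sets are compared through their intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
We assume that $\beta\ge\beta_1$ and $\varepsilon\ell^d\,\E\|h_0\|\le\alpha$. Let $Q$ be a cube and $R=Q\setminus\partial Q$. Then $R$ is either empty or a smaller cube, which is stable by induction. Fix $i$ and $o\in Q$, and define
\[
X(U)=F^i(Q)-\E[F^i(Q)\mid\mathcal F_{U^c}],\qquad Y^j(U)=\E[F^j(R)\mid\mathcal F_U]-f^j(R).
\]
Take $\gamma\in\mathfrak C_n$ and disjoint sets $U_j\subset R$, $j\ne i$, each of which is a possibly empty union of components of $\gamma^c$. Put
\[
U=\bigcup_{j\ne i}U_j,\qquad U_i=Q\setminus(\gamma\cup U).
\]
Let $\Omega$ be the event that $\gamma$ is a contour and that $\sigma\equiv j$ on $\partial_\gamma U_j$ for every $j\in\{1,\dots,q\}$. By Lemma~\ref{lem:contour}, these events cover $\{\sigma_o\ne i\}$. There are at most $C^n$ of them for given $n$, because $\gamma^c$ has at most $2dn$ components. We estimate $\mu^i_Q(\Omega)$ in three steps.

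\emph{Cutting along the contour.} For $j\ne i$, every edge leaving $[U_j]$ ends in $[\gamma]$. Every edge leaving $[U_i]$ ends in $[\gamma]$ or outside $[Q]$. Using $\psi\equiv s_i$ outside $[Q]$ and~\ref{A1}, we obtain
\[
\En^i_Q\ge\En_\gamma+\sum_{j=1}^q\En^j_{U_j,\gamma}.
\]
On $\Omega$ we apply~\eqref{eq:peierls} to $\gamma$, and~\eqref{eq:glue} with $D=\gamma$ to each $U_j$. The indicator terms vanish, and the sets $\partial_\gamma U_j$ are disjoint subsets of $\gamma^*\setminus\gamma$. The product of the densities $g$ has integral one. Hence
\begin{equation}\label{eq:one}
\frac1\beta\log\mu^i_Q(\Omega)\le-9^{-d}\kappa n+C\alpha n+\xi(\gamma)+2\xi(\gamma^*\setminus\gamma)+\sum_{j=1}^qF^j(U_j)-F^i(Q).
\end{equation}

\emph{Lower bound for the whole cube.} By~\eqref{eq:super} and~\eqref{eq:lower},
\[
F^i(Q)\ge F^i(U_i)-\alpha n-\xi(\gamma)+\sum_{j\ne i}F^i(U_j).
\]
Taking the conditional expectation given $\mathcal F_{U^c}$ and adding $X(U)$ to both sides, we get
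\begin{equation}\label{eq:two}
F^i(Q)\ge X(U)+F^i(U_i)-\alpha n-\xi(\gamma)+\sum_{j\ne i}f^i(U_j).
\end{equation}

\emph{Upper bound for the interiors.} For $j\ne i$, inequality~\eqref{eq:super} gives $F^j(U_j)\le F^j(R)-F^j(R\setminus U_j)$. We take the conditional expectation given $\mathcal F_{U_j}$ and apply Proposition~\ref{prop:mean}. Since $|\partial U_j|\le3^dn$,
\begin{equation}\label{eq:three}
F^j(U_j)\le Y^j(U_j)+f^j(R)-f^j(R\setminus U_j)\le Y^j(U_j)+f^i(U_j)+C\alpha n.
\end{equation}
If $R$ is empty, then so is $U_j$, and~\eqref{eq:three} is trivial.

When we insert~\eqref{eq:two} and~\eqref{eq:three} into~\eqref{eq:one}, the terms $F^i(U_i)$ and $f^i(U_j)$ cancel, and
\begin{equation}\label{eq:final}
\frac1\beta\log\mu^i_Q(\Omega)\le-9^{-d}\kappa n+C\alpha n+2\xi(\gamma^*)-X(U)+\sum_{j\ne i}Y^j(U_j).
\end{equation}
Let $\mathcal A$ be the event that, for every $n$, we have $\xi(\gamma^*)\le\alpha n$ for all $\gamma\in\mathfrak C_n$, and that $|X|$ and all $|Y^j|$ are at most $\alpha n$ on $\mathfrak U_n$. For $\varepsilon=0$ this event is certain. For small $\varepsilon>0$, the exponential Markov inequality, Proposition~\ref{prop:chain} and Lemma~\ref{lem:incr} give
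\begin{equation}\label{eq:badh}
\P(\mathcal A^c)\le\sum_{n\ge1}C^n\big(\E\,\e^{\|h_0\|}\big)^{(3\ell)^dn}\,\e^{-\alpha n/\varepsilon}+C\exp\Big(-\frac{c\alpha^2}{\varepsilon^2\ell^d}\Big).
\end{equation}
On $\mathcal A$, the right-hand side of~\eqref{eq:final} is at most $(C-9^{-d}\theta^{-1/d})\alpha n$. The constant $C$ depends only on the model, so this is at most $-\alpha n$ when $\theta$ is small. Therefore
\[
\E\big[\mu^i_Q(\sigma_o\ne i)\big]\le\P(\mathcal A^c)+\sum_{n\ge1}C^n\e^{-\beta\alpha n}.
\]
By~\eqref{eq:badh}, the first term is at most $\theta/(2\ell)$ for $\varepsilon\le\varepsilon_0(\theta,\ell)$. So is the second for $\beta\ge\beta_0(\theta,\ell)$. Neither threshold depends on $Q$, and the induction is complete.
\end{proof}

\section{Absence of stripe order}\label{sec:absence}
We now consider the stripe model and use the spin-wave argument of Aizenman and Wehr~\cite{AW}, in a quantitative form close to that of Dario, Harel and Peled~\cite{DHP}. In this section, constants may depend on $\beta$ and $\varepsilon>0$.

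Choose two coordinates of $\R^{2N}$ that belong to the same factor $\R^N$. Combine these coordinates of $\psi_x$ into a complex number $\zeta_x$, and those of $\eta_x$ into a complex number $g_x$. For $a\in\mathbb C^{\Lambda_L}$, let $G(a)$ be $\beta^{-1}$ times the logarithm of the partition function in $\Lambda_L$ with free boundary condition, in which the field term $\varepsilon\Re(\bar g_x\zeta_x)$ is replaced by $\Re(\bar a_x\zeta_x)$. The other coordinates of the field are left unchanged.

\begin{prop}[Response to a small field]\label{prop:response}
Let $r=\lceil L^{2/5}\rceil$ and $\tau=r^{-2}$. For every deterministic $\chi\in\mathbb C^{\Lambda_L}$ with $|\chi_x|=1$ for all $x$,
\[
\P\big(G(\varepsilon g+\tau\chi)-G(\varepsilon g)>CL^2\big)\le\e^{-cL}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:stripe}(ii)]
Let $\mathcal X$ consist of the functions $\chi_x=\omega\,\e^{\ii k\cdot x}$ with $\omega\in\{\pm1,\pm\ii\}$ and $k\in2\pi L^{-2}\{1,\dots,L^2\}^3$, so that $|\mathcal X|\le4L^6$. By Proposition~\ref{prop:response} and the Borel--Cantelli lemma, almost surely $G(\varepsilon g+\tau\chi)-G(\varepsilon g)\le CL^2$ for all large $L$ and all $\chi\in\mathcal X$.

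Write $W_\chi=\sum_{x\in\Lambda_L}\Re(\bar\chi_x\zeta_x)$. A boundary condition changes the energy in $\Lambda_L$ by at most $CL^2$. Hence every Gibbs measure $\mu$ satisfies $\mu(\e^{\beta\tau W_\chi})\le\e^{CL^2}$ for all $\chi\in\mathcal X$. By Jensen's inequality,
\[
\mu\Big(\max_{\chi\in\mathcal X}W_\chi\Big)\le\frac{CL^2+\log|\mathcal X|}{\beta\tau}\le CL^{14/5}.
\]
Every complex number $z$ satisfies $|z|\le\sqrt2\max_\omega\Re(\bar\omega z)$. Rounding $k$ to the grid, modulo $2\pi$, changes $\sum_x\e^{-\ii k\cdot x}\zeta_x$ by at most $CL^2$. This proves the claim with $\zeta$ in place of $\psi$. Using both $k$ and $-k$, we obtain it for the real and imaginary parts of $\zeta$. Since $N\ge2$, every coordinate of $\psi$ arises in this way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
For $\phi\colon\Lambda_L\to\R$, the substitutions $\zeta_x\mapsto\e^{\pm\ii\phi_x}\zeta_x$ preserve $\lambda$ and $v$. On an edge $\{x,y\}$, the two resulting changes of $w_e$ add up to a constant multiple of $(1-\cos(\phi_x-\phi_y))\Re(\bar\zeta_x\zeta_y)$. Jensen's inequality therefore gives, for every $a$,
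\begin{equation}\label{eq:wave}
G(\e^{\ii\phi}a)+G(\e^{-\ii\phi}a)\ge2G(a)-C\sum_{x\sim y}(\phi_x-\phi_y)^2.
\end{equation}
Partition $\Lambda_L$ into at most $C(L/r)^3$ boxes with sides between $r$ and $2r$. For such a box $B$, let $\phi_x=\pi\max\{1-\dist(x,B)/r,0\}$. The sum in~\eqref{eq:wave} is then at most $Cr$. Take $a=\varepsilon g+t\chi$ with $0\le t\le\tau$. Since $|\zeta_x|\le1$, replacing $t\e^{\pm\ii\phi}\chi$ by $t\chi$ changes $G$ by at most $Ctr^3\le Cr$.

Put $m(g_B)=\E[G(\varepsilon g+t\chi)\mid g_B]$. The rotations $\e^{\pm\ii\phi}$ preserve the law of $g$ outside $B$ and change its sign on $B$. So the conditional expectation of~\eqref{eq:wave} yields $m(g_B)\le m(-g_B)+Cr$ for all $g_B$, and thus $|m(g_B)-m(-g_B)|\le Cr$.

The variable $\Gamma_B=\sum_{x\in B}\Re(\bar\chi_xg_x)$ is odd in $g_B$ and has variance $|B|$. By Gaussian integration by parts,
\[
\frac{\dd}{\dd t}\E[G(\varepsilon g+t\chi)]=\frac1\varepsilon\sum_B\E[G(\varepsilon g+t\chi)\Gamma_B]=\frac1{2\varepsilon}\sum_B\E\big[(m(g_B)-m(-g_B))\Gamma_B\big]\le CL^3r^{-1/2}.
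\]
Integrating over $t\in[0,\tau]$ shows that $G(\varepsilon g+\tau\chi)-G(\varepsilon g)$ has mean at most $CL^3r^{-5/2}\le CL^2$. This difference is a Lipschitz function of $\eta$ with constant $2\varepsilon|\Lambda_L|^{1/2}$. By Gaussian concentration~\cite[Chapter~5]{Ve}, it exceeds its mean by $L^2$ with probability at most $\e^{-cL}$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:contour}}
Traversing a spanning tree shows that each $\gamma\in\mathfrak C_n$ is the range of a walk with at most $2n$ steps between $*$-adjacent blocks. There are $(2n+1)^d$ possible starting points, so $|\mathfrak C_n|\le C^n$.

We use the following fact, see Tim\'ar~\cite{Ti}. If $\gamma\subset\Z^d$ is finite and $*$-connected and $V$ is a component of $\gamma^c$, then the set of elements of $V$ that are $*$-adjacent to $\gamma$ is connected. This set equals $\partial V$, because $u^*$ is connected. Since $\psi\equiv s_i$ outside $[Q]$, there are only finitely many bad blocks, and all contours are finite. If $\gamma$ is a contour, then $\partial V$ meets no contour, by maximality of $\gamma$. So its blocks are good, and they have a common label by~\ref{L1}. This proves~(i) for every contour.

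Let $V_\infty$ be the infinite component of the complement of the union of all contours. By~\ref{L1} its blocks have label $i$, so $o\notin V_\infty$. Let $k\ge1$ be minimal with $o+ke_1\in V_\infty$. Then $o+(k-1)e_1$ belongs to a contour $\gamma$. Let $V_0\supset V_\infty$ be the infinite component of $\gamma^c$. The set $\partial V_0$ is connected, meets no contour and contains $o+ke_1$. Hence $\partial V_0\subset V_\infty$ and $\sigma(V_0)=i$.

If $o$ belonged to $V_0$, the segment from $o$ to $o+(k-1)e_1$ would meet $\partial V_0$, contradicting the minimality of $k$. So $o\notin V_0$, and $\gamma$ meets both closed half-lines from $o$ parallel to $e_1$. As the $\|\cdot\|_\infty$-diameter of $\gamma$ is less than $n=|\gamma|$, it follows that $\gamma\in\mathfrak C_n$.

Finally, let $\sigma(V)\ne i$. Then $V\ne V_0$, so $V$ is finite, and $\partial V\subset Q\setminus\partial Q$ by~\ref{L2}. Each coordinate attains its extreme values over $V$ on $\partial V$. Hence $V\subset Q\setminus\partial Q$, which is~(ii). \qed

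\subsection{Proof of Proposition~\ref{prop:chain}}
The argument is that of Fisher, Fr\"ohlich and Spencer~\cite{FFS}. A detailed version for simply connected sets in all $d\ge3$, including the ordering of boundary pieces along a walk that we use below, is given by Jahnel, Kamecke and K\"ulske~\cite[Appendix~A]{JKK}. We include a proof because our sets may have many components.

Let $U\in\mathfrak U_n$, with associated $\gamma\in\mathfrak C_n$. Every edge leaving $U$ ends in $\gamma$, so there are at most $2dn$ such edges. Tile $\Z^d$ by the dyadic cubes $2^ka+\{0,\dots,2^k-1\}^d$, $a\in\Z^d$. Let $U^k$ be the union of those in which $U$ occupies more than half of the points, so that $U^0=U$. In a dyadic cube $B$, inequality~\eqref{eq:iso} bounds the minority by $C2^ke_B(U)$. Thus $|U\triangle U^k|\le C2^kn$, and
\begin{equation}\label{eq:symdiff}
|U^k\triangle U^{k+1}|\le C2^kn.
\end{equation}

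A \emph{face} of $U^k$ is a pair of adjacent dyadic cubes of which exactly one lies in $U^k$. In their union $B$, both $U$ and its complement have at least $2^{kd}/2$ points, so $e_B(U)\ge c2^{k(d-1)}$ by~\eqref{eq:iso}. An edge belongs to at most $2d$ such unions. The number of faces is therefore at most
\[
m_k=\lfloor C_0\,n\,2^{-k(d-1)}\rfloor
\]
for a constant $C_0=C_0(d)$. The finite set $U^k$ is determined by its faces, and it is empty if $m_k=0$.

Suppose that $U^k\ne\emptyset$. Each face contains a point of $\gamma$. Order the faces by the first time at which they are visited by a walk of at most $2n$ steps with range $\gamma$, and repeat the last face until the list has length $m_k$. Record for each face its direction and the index $a_l\in\Z^d$ of its lower cube. If $a_0$ is the index of the cube containing $o$, then
\[
\sum_{l=1}^{m_k}\|a_l-a_{l-1}\|_1\le C(n2^{-k}+m_k)\le T:=\lceil C2^{k(d-2)}m_k\rceil.
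\]
Counting the directions, and the signs and absolute values of the coordinates of the increments, we see that the number of possible sets $U^k$ is at most
\[
1+d^{m_k}\,2^{dm_k}\binom{T+dm_k}{dm_k}\le\exp\big(C(k+1)\,n\,2^{-k(d-1)}\big).
\]
A bound of the same form holds for the number of pairs $(U^k,U^{k+1})$.

Since $\sum_{k\ge0}(k+1)^{-2}<2$, the inequality $|Z(U)|>\alpha n$ forces
\[
|Z(U^k)-Z(U^{k+1})|>\frac{\alpha n}{2(k+1)^2}\qquad\text{for some $k$ with }m_k\ge1.
\]
By~\eqref{eq:incr} and~\eqref{eq:symdiff}, the probability in the proposition is at most
\[
\sum_{n\ge1}\ \sum_{k\colon m_k\ge1}4\exp\Big(C(k+1)\,n\,2^{-k(d-1)}-\frac{c\,\alpha^2n}{b^2(k+1)^42^k}\Big).
\]
For $d\ge3$ the sequence $(k+1)^52^{-k(d-2)}$ is bounded. So, if $\alpha\ge Cb$ with $C$ large, the positive term in the exponent is at most half the size of the negative one. Moreover, $m_k\ge1$ implies $2^k\le Cn^{1/2}$, and hence $n(k+1)^{-4}2^{-k}\ge cn^{1/3}$. The sum is therefore at most
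\[
\sum_{n\ge1}C\log(2n)\exp\big(-c\,n^{1/3}\alpha^2/b^2\big)\le C\exp(-c\alpha^2/b^2),
\]
which proves the proposition. \qed

\end{document}
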